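\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\known}[1]{\medskip$\blacklozenge$ {\sl #1}\medskip}
\newtheorem{defin}{Definition}

\begin{document}

\title{An unconditional Julia--Carath\'eodory theorem for semigroups
and their generators in the Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A boundary point is a regular fixed point of a semigroup of hyperbolically
nonexpansive mappings of the Hilbert ball if and only if the speed of the
semigroup has a finite lower limit there. For holomorphic generators we
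determine the first order behavior at every such point, in optimal approach
regions. We also obtain the full analog of Rudin's theorem under a necessary
and sufficient condition, with no H\"older hypothesis.
\end{abstract}

Throughout, $\HH$ is a complex Hilbert space, with inner product linear in the
first variable, and $\B$ is its open unit ball. The hyperbolic metric $\rho$ of
$\B$, and the corresponding length of a vector $v$ at $x\in\B$, are given by
\begin{equation}\label{rho}
\cosh^2\rho(x,y)=\frac{|1-\la x,y\ra|^2}{(1-\|x\|^2)(1-\|y\|^2)},\qquad
|v|_x^2=\frac{\|v\|^2}{1-\|x\|^2}+\frac{|\la v,x\ra|^2}{(1-\|x\|^2)^2}.
\end{equation}

\begin{defin}
By a semigroup we mean a family $\Ss=\{F_t\}_{t\ge0}$ of $\rho$-nonexpansive
self-mappings of $\B$ such that $F_0=I$, $F_{t+s}=F_t\circ F_s$, and
$F_t(x)\to x$ as $t\to0^+$ for each $x$. Its speed at $x$ is
\[
V(x)=\lim_{t\to0^+}\frac{\rho(x,F_t(x))}t=\sup_{t>0}\frac{\rho(x,F_t(x))}t\in[0,\infty].
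\]
We say that $f:\B\to\HH$ generates $\Ss$ if $(x-F_t(x))/t\to f(x)$ in norm as
$t\to0^+$, for each $x$. In that case $V(x)=|f(x)|_x$.
\end{defin}

The limit and the supremum agree because $t\mapsto\rho(x,F_t(x))$ is
subadditive.

Fix $\tau\in\partial\B$, and let $\Pi$ be the orthogonal projection onto
$\HH'=\tau^\perp$. We write $x_1=\la x,\tau\ra$, $x'=\Pi x$,
$f_1=\la f,\tau\ra$, and
\[
d_\tau(x)=\frac{|1-x_1|^2}{1-\|x\|^2},\qquad
x^*=\frac{x}{1-\|x\|^2}-\frac{\tau}{1-\overline{x_1}}.
\]

\begin{defin}
Let $\beta\in[-\infty,\infty)$ be the supremum of the real numbers $\gamma$ for
which
\begin{equation}\label{julia}
d_\tau(F_t(x))\le e^{-t\gamma}d_\tau(x),\qquad x\in\B,\ t\ge0.
\end{equation}
The point $\tau$ is called regular if $\beta>-\infty$.
\end{defin}

Our starting point is the following theorem of Elin, Reich and Shoikhet
\cite{ERS}.

\known{Let $\Ss$ have a generator $f$ which is uniformly continuous on
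$\rho$-balls, and assume that $f(r\tau)\to0$ as $r\to1^-$. Then $\tau$ is
regular if and only if $\limsup_{r\to1^-}\Re f_1(r\tau)/(r-1)>-\infty$. In this
case $\Re f_1(r\tau)/(r-1)\to\beta=\inf 2\Re\la f(x),x^*\ra$. If $f$ is
holomorphic, then also $f_1(r\tau)/(r-1)\to\beta$.}

Later work concerns holomorphic generators in finite dimensions. Bracci,
Contreras and D\'iaz-Madrigal \cite{BCD} characterized regular points in
strongly convex domains, by an inequality for the pluricomplex Poisson kernel
and by the behavior of $f$ on all complex geodesics through $\tau$. Bracci and
Shoikhet \cite{BS} and Abate and Raissy \cite{AR} then looked for an analog of
Rudin's Julia--Wolff--Carath\'eodory theorem \cite[Section 8.5]{Ru}.

Recall that the Kor\'anyi regions are the sets $\{|1-x_1|<M(1-\|x\|^2)\}$. A
function is $K$-bounded if it is bounded near $\tau$ in each of them. Restricted
$K$-limits are taken as $x\to\tau$ in a Kor\'anyi region with
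$\|x'\|^2=o(|1-x_1|)$. The analog of Rudin's theorem would say that
$\Pi\,df_x\Pi$ is $K$-bounded and that, for $v\in\HH'$, the five expressions
\begin{equation}\label{five}
\begin{gathered}
\frac{f_1(x)}{x_1-1}-\beta,\qquad \la df_x\tau,\tau\ra-\beta,\\
\frac{\Pi f(x)}{|1-x_1|^{1/2}},\qquad |1-x_1|^{1/2}\,\Pi\,df_x\tau,\qquad
\frac{\la df_xv,\tau\ra}{|1-x_1|^{1/2}}
\end{gathered}
\end{equation}
are $K$-bounded and have restricted $K$-limit zero. The following is known (see
also the survey \cite{Ra}).

\known{Let $\dim\HH<\infty$, let $f$ be a holomorphic generator, and assume that
\begin{equation}\label{BS}
\frac{f_1(x)}{x_1-1}\quad\mbox{and}\quad\frac{\Pi f(x)}{|1-x_1|^{1/2}}
\quad\mbox{are $K$-bounded.}
\end{equation}
Then $\tau$ is regular, all the boundedness assertions above hold, and the first
two expressions in \eqref{five} have restricted $K$-limit zero \cite{BS}. The
other three have restricted $K$-limit zero if, in addition, $\tau$ is a H\"older
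null point, that is, if the first expression decays like a positive power of
$1-x_1$ along special restricted curves with $x_1$ real \cite{AR}.}

Without the H\"older condition, \cite{AR} gives versions of the last three
limits with an exponent $\gamma<1/2$. The second condition in \eqref{BS} does
not follow from the hypotheses of \cite{ERS} (see \cite[Example 1.2]{AR}).
Whether the first one does is left undecided in \cite{AR,Ra}.

Even the assumption $f(r\tau)\to0$ excludes some regular points. The next
example is built on the field $(0,x_2/(1-x_1))$, which goes back to
\cite{BCD,BS}.

\head{Example 1.} Let $\HH=\C^2$, $\tau=(1,0)$ and
\[
f(x_1,x_2)=\Bigl(-x_2,\ x_1+\frac{x_2}{1-x_1}\Bigr).
\]
Since $\Re\la f(x),x\ra\ge0$, this is a generator. With $w=x_2/(1-x_1)$ we have
\[
2\Re\la f(x),x^*\ra=2\Re w+|w|^2\,\frac{2\Re(1-x_1)}{1-\|x\|^2}.
\]
The last fraction exceeds $1$, and it tends to $1$ as $x_1\to1^-$ with $w$
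fixed. So the infimum of this expression is $-1$, and $\tau$ is regular with
$\beta=-1$. Nevertheless, $f(r\tau)\to(0,1)$ and $f_1(r\tau)/(r-1)\equiv0$.

\medskip

This leads to two questions.

$\bullet$ \emph{Which condition near $\tau$ is necessary and sufficient for
regularity?}

$\bullet$ \emph{What does regularity alone imply about a holomorphic generator?}

\medskip

We answer both. The first theorem assumes neither continuity of the generator
nor a null point, and its main formula does not require a generator at all.

\head{Theorem 1.} {\it For every semigroup $\Ss$ and every $\tau\in\partial\B$,
\begin{equation}\label{speed}
\liminf_{x\to\tau}V(x)=\frac{|\beta|}2\in[0,\infty].
\end{equation}
If $\Ss$ has a generator $f$, then the following are equivalent:

\smallskip
\noindent(I) there is a sequence $y_n\to\tau$ such that $f(y_n)\to0$ weakly and
\[
\limsup_{n\to\infty}\frac{2\Re\la f(y_n),y_n\ra}{\|y_n\|^2-1}>-\infty;
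\]
\noindent(II) $\liminf_{x\to\tau}|f(x)|_x<\infty$;

\noindent(III) $\inf_{x\in\B}2\Re\la f(x),x^*\ra>-\infty$;

\noindent(IV) $\tau$ is regular.

\smallskip
Moreover:

(a) The infimum in (III) equals $\beta$. If $\tau$ is regular, then $\beta$ is
the largest of the upper limits in (I), and there is a sequence $x\to\tau$,
whose $\rho$-distance from the radius $[0,\tau)$ tends to zero, along which
\[
\frac{f_1(x)}{x_1-1}\to\beta,\qquad \frac{f(x)}{|1-x_1|^{1/2}}\to0.
\]

(b) The limit $\alpha:=\lim_{r\to1^-}\Re f_1(r\tau)/(r-1)$ always exists in
$[-\infty,\infty)$, and $\alpha\ge\beta$. If $\alpha>-\infty$, then $f(r\tau)$
is bounded, and each of its weak cluster points $p$, as $r\to1^-$, satisfies
$\Re\la p,\tau\ra=0$ and
\begin{equation}\label{minor}
2\Re\la f(x),x^*\ra\ge\alpha+2\Re\Bigl\la p,\frac x{1-x_1}\Bigr\ra,\qquad x\in\B.
\end{equation}
In particular, $\alpha=\beta$ if $0$ is such a cluster point.}

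\medskip

The next theorem applies at every regular point, since $\alpha\ge\beta$.

\head{Theorem 2.} {\it Let $\Ss$ have a holomorphic generator $f$, and let
$\alpha>-\infty$.

(a) The limits
\[
p=\lim_{r\to1^-}f(r\tau),\qquad T=\lim_{r\to1^-}(1-r)\,\Pi\,df_{r\tau}|_{\HH'}
\]
exist, in norm and in the strong operator topology, respectively. We have
$p=i\theta\tau+b$ with $\theta\in\R$ and $b\in\HH'$, and $T$ is a bounded
nonnegative self-adjoint operator.

(b) Let $x\to\tau$ in such a way that $x_1\to1$ non-tangentially and
$w=x'/(1-x_1)$ stays in a compact set. (If $\dim\HH<\infty$, this just means
that $x\to\tau$ non-tangentially.) Then
\[
f(x)-Tw\to p,\qquad \frac{f_1(x)-i\theta x_1}{x_1-1}-\la w,b\ra\to\alpha,
\]
and $\la df_xv,\tau\ra\to(\alpha+i\theta)\la v,\tau\ra-\la v,b\ra$ for each
$v\in\HH$.

(c) The point $\tau$ is regular if and only if $\theta=0$ and $b$ lies in the
range of $T^{1/2}$. In this case
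\[
\beta=\alpha-\|T^{-1/2}b\|^2,
\]
where $T^{-1/2}b$ is the preimage of least norm. In particular, $\alpha=\beta$
if and only if $f(r\tau)\to0$.}

\medskip

Thus in finite dimensions the hypotheses of \cite{ERS} already give the
non-tangential limit $\beta$ for $f_1(x)/(x_1-1)$ and for
$\la df_x\tau,\tau\ra$. What happens in wider regions is governed by the growth
of one block of $df$ on the radius.

\head{Theorem 3.} {\it Let $\Ss$ have a holomorphic generator $f$ with
$f(r\tau)\to0$ and $\alpha>-\infty$. Let $\mu\in[0,1]$ be such that
\begin{equation}\label{mu}
\|\Pi\,df_{r\tau}\Pi\|=O\bigl((1-r)^{-\mu}\bigr),\qquad r\to1^-;
\end{equation}
the value $\mu=1$ is always admissible. Put
$\eta(x)=\|x'\|/|1-x_1|^{(1+\mu)/2}$. Then, as $x\to\tau$ in any Kor\'anyi
region,
\begin{equation}\label{asym}
\frac{f_1(x)}{x_1-1}=\alpha+o(1)+O(\eta(x)^2),\qquad
\frac{\Pi f(x)}{|1-x_1|^{(1-\mu)/2}}=o(1)+O(\eta(x)).
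\end{equation}}

The case $\mu=0$ removes the H\"older condition from \cite{AR}, in any
dimension. At a regular point it also replaces \eqref{BS} by a single radial
bound.

\head{Corollary.} {\it For a holomorphic generator $f$ the following are
equivalent:

(i) $\tau$ is regular and $\sup_{0<r<1}\|\Pi\,df_{r\tau}\Pi\|<\infty$;

(ii) condition \eqref{BS} holds;

(iii) $\tau$ is regular, $\Pi\,df_x\Pi$ is $K$-bounded, and all five expressions
in \eqref{five} are $K$-bounded and have restricted $K$-limit zero.}

\medskip

Examples 2--6 below show that these results are sharp. In particular, the first
condition in \eqref{BS} does \emph{not} follow from the hypotheses of
\cite{ERS}.

\medskip

We now collect the tools for the proofs. The space $(\B,\rho)$ is complete, the
automorphisms of $\B$ act transitively by isometries, and $\rho(u,\cdot)$ is
convex along geodesics (see \cite{GR} and \cite[Chapter II.10]{BH}). The formula
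for $|v|_x$ gives $\rho(\kappa x,\kappa y)\le\kappa\rho(x,y)$ for $0<\kappa<1$.
Also, by \eqref{rho},
\begin{equation}\label{buse}
\rho(x,y)-\rho(0,y)\to\tfrac12\log d_\tau(x)\qquad\mbox{as }y\to\tau,
\end{equation}
so $\frac12\log d_\tau$ is $1$-Lipschitz with respect to $\rho$.

The coordinates
\[
z=\frac{1+x_1}{1-x_1},\qquad w=\frac{x'}{1-x_1}
\]
identify $\B$ with the Siegel domain $\{h>0\}$, where
$h=\Re z-\|w\|^2=1/d_\tau(x)$. In these coordinates
\begin{equation}\label{siegel}
\cosh^2\rho\bigl((z,w),(\zeta,\omega)\bigr)
=\frac{|z+\bar\zeta-2\la w,\omega\ra|^2}{4\,h(z,w)\,h(\zeta,\omega)}.
\end{equation}
We denote by $o_s$, $s>0$, the point with coordinates $(s,0)$. Thus $o_1=0$ and
$\rho(o_s,o_{s'})=\frac12|\log(s/s')|$. A \emph{sector} is a set
$\{|z|\le N\Re z\}$. In a Kor\'anyi region, $z$ stays in a sector and
$\|w\|^2/\Re z$ stays below a constant smaller than $1$.

We use two classical results. The first is the half-plane form of the
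Julia--Carath\'eodory theorem and of the Schwarz--Pick lemma.

\known{Let $q$ be holomorphic with $\Re q\ge0$ on $\{\Re z>c\}$. Then $q(z)/z$
tends to a number $\delta\ge0$ as $z\to\infty$ in sectors, and
\begin{equation}\label{cara}
\Re q(z)\ge\delta(\Re z-c),\qquad |q'(z)|\le\frac{\Re q(z)}{\Re z-c}.
\end{equation}}

The second follows from Harris's estimate for the numerical radius \cite{Ha}.

\known{A continuous homogeneous polynomial $Q$ of degree $j\ge1$, from a complex
Hilbert space to itself, satisfies
\begin{equation}\label{harris}
\|Q\|\le2j\sup_{\|e\|=1}|\la Q(e),e\ra|.
\end{equation}}

Theorem 1 rests on two lemmas. The first is of a familiar type. For related
results on a single nonexpansive mapping see \cite{ELRS,AFGG,AFGK}.

\head{Lemma 1.} {\it Let $\tau$ be regular. Then

(i) $\lim_{s\to\infty}\rho(F_t(o_s),o_{se^{t\beta}})=0$ for each $t\ge0$;

(ii) $\lim_{t_0\to0^+}\limsup_{s\to\infty}\max_{t\le t_0}\rho(o_s,F_t(o_s))=0$.}

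\head{Proof.} Let $(z,w)$ be the coordinates of $F_t(o_s)$ and let $H=h(z,w)$.
Put
\[
m(t)=\inf_{x\in\B}\log\frac{h(F_t(x))}{h(x)}\ge t\beta.
\]
Then $|z|\ge\Re z\ge H\ge se^{m(t)}$ and $\|w\|^2\le|z|$. For fixed $x$, the
inequality $\rho(F_t(o_s),F_t(x))\le\rho(o_s,x)$ and \eqref{siegel} give
\[
\limsup_{s\to\infty}\frac{|z|^2}{Hs}\le\frac{h(F_t(x))}{h(x)}.
\]
Hence this upper limit is at most $e^{m(t)}$. It follows that $|z|/H\to1$ and
$H/s\to e^{m(t)}$, so $z/s\to e^{m(t)}$. By \eqref{siegel},
$\rho(F_t(o_s),o_{se^{m(t)}})\to0$.

Applying this to $F_t$, $F_{t'}$ and $F_{t+t'}$, we see that $m$ is additive.
The additive function $m(t)-t\beta$ is nonnegative, hence linear. So
$m(t)=t\gamma$ with $\gamma\ge\beta$. This $\gamma$ satisfies \eqref{julia}, and
therefore $\gamma=\beta$. This proves (i).

For (ii), let $M_0=\max_{t\le t_0}\rho(0,F_t(0))$ and $t\le t_0$. From
$\rho(F_t(o_s),0)\le\rho(o_s,0)+M_0$ we get
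$|z|\le|z+1|^2/H\le e^{2M_0}(s+1)^2/s$. Since $H\ge se^{-t_0|\beta|}$,
\[
\cosh^2\rho(F_t(o_s),o_s)=\frac{|z+s|^2}{4Hs}
\le\tfrac14e^{t_0|\beta|}\bigl(1+e^{2M_0}(1+1/s)^2\bigr)^2.
\]
Let $s\to\infty$ and then $t_0\to0$. \hfill$\square$

\medskip

The second lemma passes from a small displacement over a fixed time to a small
speed at a nearby point. Its proof adapts the approximating curve argument of
Kohlberg and Neyman \cite{KN} and Minty's weak limit device \cite{Mi}.

\head{Lemma 2.} {\it Suppose that $\rho(x,F_t(x))\le M$ for $0\le t\le t_0$. Let
$R>2M$ and
\[
c>\frac{\rho(x,F_{t_0}(x))}{t_0\,(1-2M/R)}.
\]
Then there is a point $y$ with $\rho(x,y)\le R$ and $V(y)\le c$.}

\head{Proof.} After conjugating by an automorphism and rescaling time, we may
take $x=0$ and $t_0=1$. Note that $|y|_y=\sinh\rho(0,y)\cosh\rho(0,y)$. Define
$\lambda>0$ by $\lambda\sinh R\cosh R=c$. The strict contraction
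$(1+\lambda/n)^{-1}F_{1/n}$ has a fixed point $y_n$, so that
\[
F_{1/n}(y_n)=(1+\lambda/n)y_n.
\]

We claim that $\rho(0,y_n)\le R$. Suppose not. Then
\[
\ell:=\rho(y_n,F_{1/n}(y_n))\ge\frac\lambda n|y_n|_{y_n}>\frac cn.
\]
Put $u_k=F_{k/n}(0)$. The points $0$, $y_n$, $F_{1/n}(y_n)$ lie in this order on
a geodesic. By nonexpansiveness and convexity, for $0\le k<n$,
\begin{align*}
\rho(u_k,y_n)-\rho(u_{k+1},y_n)
&\ge\rho(u_{k+1},F_{1/n}(y_n))-\rho(u_{k+1},y_n)\\
&\ge\ell\,\frac{\rho(u_{k+1},y_n)-\rho(u_{k+1},0)}{\rho(0,y_n)}
\ge\ell\Bigl(1-\frac{2M}R\Bigr).
\end{align*}
Summing over $k$ gives $\rho(0,F_1(0))>c(1-2M/R)$, a contradiction.

So a subsequence of $\{y_n\}$ converges weakly to a point $y$ with
$\rho(0,y)\le R$, and $\lambda|y|_y\le c$. Set $L=2\log\cosh\rho$ and
\[
\Lambda(u,v)=\frac{d}{d\eps}\Big|_{\eps=0}L(u,(1+\eps)v)
=\frac{2\|v\|^2}{1-\|v\|^2}-2\Re\frac{\la u,v\ra}{1-\la u,v\ra}.
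\]
Since $\rho(u,\cdot)$ is $1$-Lipschitz, $|\Lambda(u,v)|\le2|v|_v\tanh\rho(u,v)$.
With $v_k=F_{k/n}(y)$ we have, uniformly in $k<n$,
\[
L(v_k,y_n)\ge L\bigl(v_{k+1},(1+\lambda/n)y_n\bigr)
=L(v_{k+1},y_n)+\frac\lambda n\Lambda(v_{k+1},y_n)+O(n^{-2}).
\]
For $t\in[0,1]$ and $j=\lfloor tn\rfloor$, summation yields
\[
L(v_j,y_n)-L(y,y_n)\le-\frac\lambda n\sum_{k=1}^j\Lambda(v_k,y_n)+O(n^{-1}).
\]
Let $n\to\infty$ along the subsequence. On the left, the terms
$\log(1-\|y_n\|^2)$ cancel. On the right, $\liminf\|y_n\|\ge\|y\|$. Moreover,
$\la u,y_n\ra\to\la u,y\ra$ uniformly on the compact set
$\{F_\sigma(y):0\le\sigma\le1\}$. Writing $\varrho(t)=\rho(y,F_t(y))$, we obtain
\[
2\log\cosh\varrho(t)\le-\lambda\int_0^t\Lambda(F_\sigma(y),y)\,d\sigma
\le2c\int_0^t\tanh\varrho(\sigma)\,d\sigma.
\]
For $\eps>0$ define $\psi>0$ by
$\log\cosh\psi(t)=\eps+c\int_0^t\tanh\varrho$. Then $\varrho\le\psi$, and so
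$\psi'\le c$. Letting $\eps\to0$, we get $\varrho(t)\le ct$. Thus $V(y)\le c$.
\hfill$\square$

\head{Proof of Theorem 1.}

\head{Step 1.} The lower bound in \eqref{speed}. Let $y_n\to\tau$ and
$V(y_n)\to\ell<\infty$. Then
\[
\rho(F_t(x),y_n)\le\rho(x,y_n)+tV(y_n).
\]
By \eqref{buse}, inequality \eqref{julia} holds with $\gamma=-2\ell$. So
$\beta\ge-2\ell$. Since $\frac12\log d_\tau$ is $1$-Lipschitz, we also have
$\beta\le2V(x)$ for all $x$. Hence $|\beta|\le2\ell$.

\head{Step 2.} The upper bound. We may assume that $\beta>-\infty$. Let
$0<\eps<1/2$. By Lemma 1(ii), there is $t_0>0$ such that
$\rho(o_s,F_t(o_s))\le\eps^2$ for $t\le t_0$ and all large $s$. By Lemma 1(i),
$\rho(o_s,F_{t_0}(o_s))\to t_0|\beta|/2$. For large $s$, Lemma 2 with $M=\eps^2$
and $R=\eps$ gives a point $y$ with
\[
\rho(y,o_s)\le\eps,\qquad V(y)\le\frac{|\beta|/2+\eps}{1-2\eps}.
\]
Letting $\eps\to0$ and using Step 1, we find $s_n\to\infty$ and $y_n\to\tau$
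with
\begin{equation}\label{good}
\rho(y_n,o_{s_n})\to0,\qquad V(y_n)\to|\beta|/2.
\end{equation}
This proves \eqref{speed}, and with it (II)$\Leftrightarrow$(IV).

\head{Step 3.} (III)$\Leftrightarrow$(IV) and (I)$\Rightarrow$(III). Here we
argue as in \cite{ERS}. Put $\Phi(x)=2\Re\la f(x),x^*\ra$. The continuous
function $t\mapsto\log h(F_t(x))$ has the right derivative $\Phi(F_t(x))$ at
every $t$. Hence \eqref{julia} is equivalent to $\Phi\ge\gamma$, and
$\beta=\inf\Phi$.

Differentiating $L(F_t(x),F_t(y))\le L(x,y)$ at $t=0$ gives the
$\rho$-monotonicity inequality
\begin{equation}\label{mon}
\Re\Bigl\la f(x),\frac x{1-\|x\|^2}-\frac y{1-\la y,x\ra}\Bigr\ra
\ge\frac{\Re\la f(y),y\ra}{\|y\|^2-1}+\Re\Bigl\la f(y),\frac x{1-\la x,y\ra}\Bigr\ra .
\end{equation}
No continuity of $f$ is needed for this. Take $y=y_n$ as in (I). The last term
tends to zero, and the left side tends to $\Phi(x)/2$. So the upper limit in (I)
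is at most $\beta$.

\head{Step 4.} (IV)$\Rightarrow$(I) and assertion (a). Let $x$ run through the
sequence in \eqref{good}, and put $\delta=1-\|x\|^2$. By \eqref{siegel}, the
coordinates of $x$ satisfy $z/s_n\to1$ and $\|w\|^2/s_n\to0$. Therefore
\[
1-x_1=(\tfrac12+o(1))\delta,\qquad\|x'\|^2=o(\delta).
\]
Since $|f(x)|_x$ is bounded, $\|f(x)\|=O(\delta^{1/2})$ and
$\xi:=-2\la f(x),x\ra/\delta$ is bounded. Consequently
$\la f(x),x\ra=f_1(x)+o(\delta)$, and
\[
\frac{f_1(x)}{x_1-1}=\xi+o(1),\qquad
\Phi(x)=-\Re\xi+2\Re\frac{f_1(x)}{x_1-1}=\Re\xi+o(1).
\]
Thus $\liminf\Re\xi\ge\beta$. As $f(x)\to0$, Step 3 gives
$\limsup\Re\xi\le\beta$. So (I) holds, with limit $\beta$. Finally,
\[
\frac{\|f(x)\|^2}\delta+\frac{|\xi|^2}4=|f(x)|_x^2\to\frac{\beta^2}4,
\]
which forces $\xi\to\beta$ and $\|f(x)\|^2=o(\delta)$.

\head{Step 5.} Assertion (b). We have $\Phi(r\tau)=2\Re f_1(r\tau)/(r^2-1)$. By
\eqref{mon}, applied to two points of the radius, this function of $r$ is
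nonincreasing. So $\alpha=\lim\Phi(r\tau)$ exists, and $\alpha\ge\beta$.

Let $\alpha>-\infty$. Then $\Re f_1(r\tau)$ is bounded and tends to $0$. With
$y=r\tau$, inequality \eqref{mon} reads
\begin{equation}\label{rad}
2\Re\Bigl\la f(x),\frac x{1-\|x\|^2}-\frac{r\tau}{1-r\overline{x_1}}\Bigr\ra
\ge r\Phi(r\tau)+2\Re\Bigl\la f(r\tau),\frac x{1-rx_1}\Bigr\ra.
\end{equation}
For each $x\in\B\cap\HH'$ this shows that $\Re\la f(r\tau),x\ra$ is bounded
above. By the uniform boundedness principle, $\Pi f(r\tau)$ is bounded. The
choices $x=\pm i\tau/2$ show that $\Im f_1(r\tau)$ is bounded. Passing to a weak
cluster point in \eqref{rad}, we obtain \eqref{minor}. \hfill$\square$

\head{Proof of Theorems 2 and 3.} Two devices are borrowed. Subtracting the
generator of a group of automorphisms is used in \cite{BS}, and the functions
$P(\cdot,w)$ below are essentially the slice reductions of \cite{BCD,BS}. We
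compare the slices with one another by a Fourier expansion in $w$.

\head{Step 1.} Reduction. Let $p=i\theta\tau+b$ be a weak cluster point from
Theorem 1(b), and put
\begin{equation}\label{k}
k(x)=x_1p-\la x,b\ra\tau+\frac\alpha2(x_1x-\tau),\qquad g=f-k.
\end{equation}
A computation gives
\begin{equation}\label{Phik}
2\Re\la k(x),x^*\ra=\alpha+2\Re\Bigl\la p,\frac x{1-x_1}\Bigr\ra
=\alpha+\theta\Im z+2\Re\la w,b\ra.
\end{equation}
Hence $\Re\la g(x),x^*\ra$ is nonnegative, by \eqref{minor}, and tends to $0$
along the radius.

In Siegel coordinates the equation $\dot x=-g(x)$ becomes $\dot z=A$,
$\dot w=B$, where the holomorphic mappings $A$ and $B$ are determined by
\begin{equation}\label{AB}
\frac{g_1(x)}{x_1-1}=\frac{A}{z+1},\qquad
\Pi g(x)=-\frac{2B}{z+1}+\frac{2Aw}{(z+1)^2}.
\end{equation}
The function
\[
P(z,w)=A(z,w)-2\la B(z,w),w\ra
\]
is holomorphic in $z$, and $\Re P=\dot h=2h\Re\la g(x),x^*\ra\ge0$.

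Expand $A=\sum_{j\ge0}A_j(z,w)$ and $B=\sum_{j\ge0}B_j(z,w)$ into homogeneous
polynomials in $w$. Write $A_0=a(z)$ and $B_1=-\frac12C(z)w$, where $C(z)$ is a
bounded operator on $\HH'$. Then $\Re a\ge0$, and $\Re a(s)/s\to0$ as
$s\to+\infty$. Therefore $a(z)=o(|z|)$ in sectors. By \eqref{k} and \eqref{AB},
for $s=(1+r)/(1-r)$,
\begin{equation}\label{block}
\Pi\,df_{r\tau}|_{\HH'}=\tfrac12C(s)+\Bigl(\frac{a(s)}{s+1}+\frac{\alpha r}2\Bigr)I.
\end{equation}

For $\|w\|^2<\Re z$ we have
\[
P(z,e^{i\phi}w)=-2e^{-i\phi}\la B_0,w\ra+\sum_{j\ge0}e^{ij\phi}P_j,\qquad
P_j=A_j-2\la B_{j+1},w\ra.
\]
The Fourier coefficients of a nonnegative function are bounded by its mean.
Hence $P_0=a(z)+\la C(z)w,w\ra$ has nonnegative real part, and
\begin{equation}\label{four}
|P_1-2\la w,B_0\ra|\le2\Re P_0,\qquad|P_j|\le2\Re P_0\quad(j\ge2).
\end{equation}

\head{Step 2.} Growth of $C$. Let $q$ be as in \eqref{cara}, with $c\ge0$. If
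$|z|\le N\Re z$ and $\Re z\ge2c$, then integration of $|q'/q|$ along the segment
from $|z|$ to $z$ gives $|q(z)|\le e^{4N}|q(|z|)|$. If $c=1$, then in the same
way $|q(s)|\le(s-1)|q(2)|$ for $s\ge2$.

Apply this to $q=P_0(\cdot,w)$ with $\|w\|=1$. By \eqref{harris},
$\|C(z)\|=O(|z|)$ in sectors. In view of \eqref{block}, condition \eqref{mu}
holds with $\mu=1$.

Now let \eqref{mu} hold for some $\mu\in[0,1]$, so that $\|C(s)\|=O(s^\mu)$.
Given $z$, apply the first estimate to $P_0(\cdot,w)$ with
$\|w\|^2=\frac12\Re z$. This gives $\|C(z)\|=O(|z|^\mu)$ in sectors.

From now on $z\to\infty$ in a sector, and $R=(\Re z)^{1/2}$. Thus
\[
a=o(R^2),\qquad\|C\|=O(R^{2\mu}).
\]

\head{Step 3.} Terms of higher order. For a unit vector $e\in\HH'$ put
\[
X_1=A_1(z,e)-2\la e,B_0(z)\ra,\qquad X_j=A_j(z,e)\quad(j\ge2),
\]
and $Y_j=-2\la B_{j+1}(z,e),e\ra$ for $j\ge1$. By \eqref{four} and continuity,
for $0<\sigma\le R$,
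\begin{equation}\label{XY}
|\sigma^jX_j+\sigma^{j+2}Y_j|\le2|a|+2\sigma^2\|C\|=O(R^{2+2\mu}).
\end{equation}
Fix $\kappa\in(0,1)$. Using \eqref{XY} with $\sigma=R$ and with
$\sigma=\kappa R$, we get
\[
R^j|X_j|+R^{j+2}|Y_j|\le K\kappa^{-j}R^{2+2\mu},
\]
where $K$ does not depend on $j$, $e$ or $z$. Together with \eqref{harris}, this
yields, for $j\ge2$,
\begin{equation}\label{high}
\|A_j(z,\cdot)\|\le K\kappa^{-j}R^{2+2\mu-j},\qquad
\|B_j(z,\cdot)\|\le Kj\kappa^{-j}R^{1+2\mu-j}.
\end{equation}

\head{Step 4.} The terms $A_1$ and $B_0$. Since $Y_1=O(R^{2\mu-1})$, inequality
\eqref{XY} gives
\[
|X_1|\le\frac{2|a|}\sigma+K'\sigma R^{2\mu},\qquad0<\sigma\le R.
\]
Take $\sigma=\eps R^{1-\mu}$ with $\eps>0$ arbitrarily small. As $a=o(R^2)$, we
conclude that $X_1=o(|z|^{(1+\mu)/2})$ in every sector, uniformly in $e$.

Now $X_1$ is a harmonic function of $z$. Its holomorphic part is $A_1(z,e)$ and
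its antiholomorphic part is $-2\la e,B_0(z)\ra$. The gradient estimate on the
disk with center $z$ and radius $\frac12\Re z$ shows that the derivative of each
part is $o(|z|^{(\mu-1)/2})$, uniformly in $e$. Integrating along the segment
from $1$ to $z$, we obtain
\[
\|A_1(z,\cdot)\|+\|B_0(z)\|=o(R^{1+\mu}).
\]
Combining this with \eqref{high}, we have, uniformly for $\|w\|\le\kappa^2R$,
\begin{equation}\label{exp}
\begin{aligned}
A&=o(R^2)+o(R^{1+\mu})\|w\|+A_2(z,w)+O(R^{2\mu-1}\|w\|^3),\\
B&=o(R^{1+\mu})-\tfrac12C(z)w+O(R^{2\mu-1}\|w\|^2),
\end{aligned}
\end{equation}
where $A_2(z,w)=O(R^{2\mu}\|w\|^2)$.

\head{Step 5.} Proof of Theorem 3. Here $p=0$. Every Kor\'anyi region is covered
by \eqref{exp} for a suitable sector and a suitable $\kappa$. In it,
$|1-x_1|\asymp R^{-2}$ and $\eta\asymp R^{\mu-1}\|w\|$. So \eqref{exp} gives
\[
A=R^2\bigl(o(1)+O(\eta^2)\bigr),\qquad B=R^{1+\mu}\bigl(o(1)+O(\eta)\bigr).
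\]
It also gives $A=O(R^{2+2\mu})$, whence $Aw/(z+1)^2=R^{\mu-1}O(\eta)$. Finally,
$k_1(x)/(x_1-1)\to\alpha$ and $\Pi k(x)=O(\|x'\|)=R^{\mu-1}O(\eta)$.
Substitution in \eqref{AB} proves \eqref{asym}.

\head{Step 6.} The operator $T$. For the rest of the proof $\mu=1$. For each
$w$, the quotient $P_0(z,w)/z$ has a nonnegative limit in sectors. Since
$a=o(|z|)$ and $\|C\|=O(|z|)$, polarization shows that $C(z)/z$ converges weakly
to a bounded operator $T\ge0$.

To see that the convergence is strong, put $Q(z)=a(z)I+C(z)-(z-1)T$ and
$E=\frac12(Q+Q^*)$. By the first inequality in \eqref{cara}, $E(z)\ge0$ for
$\Re z>1$. By the second, $|\la Q'u,u\ra|\le\la Eu,u\ra/(\Re z-1)$ for all $u$.
Polarize this inequality at the vectors $u/\eps$ and $\eps v$, where $\|v\|=1$.
The result is
\[
\|Q'(z)u\|\le\frac{\eps^{-2}\la E(z)u,u\ra+\eps^2\|E(z)\|}{\Re z-1}.
\]
Here $\la Eu,u\ra=o(|z|)$ and $\|E\|=O(|z|)$. So $Q'(z)u\to0$ in sectors, and
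integration gives $Q(z)u/z\to0$. Thus $C(z)/z\to T$ strongly.

\head{Step 7.} The term $A_2$. Fix $w$. For each $\phi$, the quotient
$P(z,e^{i\phi}w)/z$ tends to a \emph{real} number $\delta(\phi)$. By
\eqref{exp}, the convergence is bounded in $\phi$. The Fourier coefficient of
index $-2$ of these quotients vanishes, so the same is true for $\delta$. Since
$\delta$ is real, its coefficient of index $2$ vanishes too. This means that
$P_2(z,w)/z\to0$. By \eqref{high}, $B_3(z,w)=O(1)$, and therefore
$A_2(z,w)/z\to0$.

The polynomials $A_2(z,\cdot)/z$ and the operators $C(z)/z$ are uniformly
bounded. So they converge uniformly on compact sets, and \eqref{exp} yields
\begin{equation}\label{lim}
\frac{A(z,w)}z\to0,\qquad\frac{B(z,w)}z\to-\frac12Tw,
\end{equation}
uniformly for $w$ in compact sets.

\head{Step 8.} Proof of Theorem 2. By \eqref{AB} and \eqref{lim}, under the
approach described in (b),
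\[
\frac{g_1(x)}{x_1-1}\to0,\qquad g(x)-Tw\to0.
\]
Adding $k$, we get the first two limits in (b). With $w=0$ we get
$f(r\tau)\to p$, and \eqref{block} and Step 6 complete the proof of (a). The
third limit in (b) follows from Cauchy's estimate for
$\zeta\mapsto g_1(x+\zeta v)$ on the disk $|\zeta|\le c|1-x_1|$. Indeed, for
small $c$ the points $x+\zeta v$ still approach $\tau$ in the way required in
(b).

By \eqref{lim}, $P(z,w)/z\to\la Tw,w\ra$. Hence \eqref{cara} gives
$\Re P/h\ge\la Tw,w\ra$, with equality in the limit as $\Re z\to\infty$ with
$\Im z$ and $w$ fixed. Together with \eqref{Phik}, this shows that
\[
\beta=\inf\Phi=\inf_{u\in\R,\ w\in\HH'}
\bigl(\alpha+\theta u+2\Re\la w,b\ra+\|T^{1/2}w\|^2\bigr).
\]
If this infimum is finite, then $\theta=0$ and
$|\la w,b\ra|\le\mathrm{const}\cdot\|T^{1/2}w\|$. So $b$ lies in the range of
$T^{1/2}$. Conversely, if $\theta=0$ and $b$ lies in this range, completing the
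square gives $\beta=\alpha-\|T^{-1/2}b\|^2$. This proves (c). \hfill$\square$

\head{Proof of the Corollary.} We use the following elementary fact (cf.\
\cite[Lemma 8.5.5]{Ru}). For each Kor\'anyi region there is $c>0$ such that, as
$x$ ranges over it, the points $x+\zeta\tau+u$ with
\[
|\zeta|\le c|1-x_1|,\qquad u\in\HH',\quad\|u\|\le c|1-x_1|^{1/2},
\]
lie in a fixed larger Kor\'anyi region.

The implication (iii)$\Rightarrow$(ii) is trivial. If (ii) holds, then
$f(r\tau)\to0$ and $\alpha$ is finite. So $\tau$ is regular by Theorem 1(b), and
Cauchy's estimate in $u$ gives (i).

Assume (i). Then $T=0$, so Theorem 2(c) forces $p=0$ and $\alpha=\beta$. Thus
\eqref{asym} holds with $\mu=0$. Now $\eta=\|x'\|/|1-x_1|^{1/2}$ is bounded in
Kor\'anyi regions, and restricted $K$-limits correspond to $\eta\to0$. This
settles the first and third expressions in \eqref{five}. Cauchy's estimate in
$\zeta$ settles the second and fourth, and Cauchy's estimate in $u$ bounds
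$\Pi\,df_x\Pi$.

For the fifth, apply Cauchy's estimate to $f_1-\beta(x_1-1)$ on the ball
$\|u\|\le\eps|1-x_1|^{1/2}$, where $0<\eps\le c$. For unit $v\in\HH'$ we get
\[
\frac{|\la df_xv,\tau\ra|}{|1-x_1|^{1/2}}\le\frac{o(1)+K(\eta(x)+\eps)^2}\eps,
\]
with $K$ independent of $\eps$. This gives $K$-boundedness. Letting $\eta\to0$
and then $\eps\to0$ gives the limit. \hfill$\square$

\head{Example 2.} All the data in Theorem 2 occur. Take any $\alpha\in\R$, any
$p$ with $\Re\la p,\tau\ra=0$, and any bounded $T\ge0$ on $\HH'$. With $k$ as in
\eqref{k}, put
\[
f(x)=k(x)+\frac{Tx'}{1-x_1}.
\]
This mapping is bounded on $\rho$-balls, and
$2\Re\la f(x),x\ra\ge-|\alpha|(1-\|x\|^2)$. So the solutions of $\dot x=-f(x)$
exist for all $t\ge0$. Thus $f$ is a generator, and its data are $\alpha$, $p$
and $T$.

\medskip

In the next three examples we prescribe $A$ and $B$, and define $f=g$ by
\eqref{AB}. In each case $A$ and $B$ are bounded on $\rho$-balls, $\Re P\ge0$,
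and $|A|\le\mathrm{const}\cdot(1+|z|)$ along each trajectory. (In Examples 3 and
4 the last bound holds because $\|w\|$ does not increase.) So $h$ does not
decrease and $z$ cannot blow up in finite time. Hence $f$ is a holomorphic
generator. In each case $f(r\tau)\to0$ and $\alpha=\beta=0$.

\head{Example 3.} Let $\HH=\C^2$, $0\le\mu<1$, and
\[
A=\cos\frac{\pi\mu}2\;z^\mu w^2,\qquad B=-\tfrac12z^\mu w.
\]
Then $\Re P\ge0$, because $\Re z^\mu\ge|z|^\mu\cos(\pi\mu/2)$, and \eqref{mu}
holds. For positive $z$ and $w$, the two quotients in \eqref{asym} are
comparable to $\eta^2$ and $\eta$ as $z\to\infty$. So neither $O$-term can be
improved.

The curve $(z,w)=(2s,\sqrt s)$ lies in a Kor\'anyi region, and on it
$|f_1(x)/(x_1-1)|\asymp s^\mu$. Thus for $0<\mu<1$ all the hypotheses of
\cite{ERS} hold, while the first condition in \eqref{BS} fails.

\head{Example 4.} The approach in Theorem 2(b) cannot be widened. In $\C^2$,
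take any sequence of points $(s_n,w_n)$ of the Siegel domain with $s_n>0$ and
$|w_n|\to\infty$, however slowly. Pass to a subsequence with $|w_n|^2\ge4^n$.
The functions $u_n(z)=z/(z+s_n)$ satisfy $|u_n|^2\le\Re u_n$, $|u_n|\le1$ and
$s_n|u_n|\le|z|$. Put
\[
A=w^2\sum_{n\ge1}2^{-n}s_nu_n(z)^2,\qquad B=-\frac w2\sum_{n\ge1}2^{-n}s_nu_n(z).
\]
Then $\Re P\ge0$ and $|A(s_n,w_n)|/s_n\ge2^{n-2}$. So $f_1(x)/(x_1-1)$ is
unbounded along the given sequence.

In infinite dimensions, compactness cannot be replaced by boundedness. Let
$\HH'=\ell^2$ with its standard basis $\{e_n\}$, let $u_n=z/(z+n)$, and put
\[
A=\sum_{n\ge1} nu_n(z)^2\la w,e_n\ra^2,\qquad
B=-\frac12\sum_{n\ge1} nu_n(z)\la w,e_n\ra e_n.
\]
The points $(n,e_n)$, $n\ge2$, tend to $\tau$ non-tangentially, but
$A(n,e_n)/n=1/4$.

\head{Example 5.} The exponent $(1-\mu)/2$ in Theorem 3 is optimal, even on the
radius. For $\HH=\C^2$, $0\le\mu<1$ and $0<\eps<1$, let
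\[
A=z^{1-\eps},\qquad B=cz^{(1+\mu-\eps)/2}-\tfrac12z^\mu w,\qquad
c^2=\cos\frac{\pi(1-\eps)}2\cos\frac{\pi\mu}2.
\]
The inequality of arithmetic and geometric means gives $\Re P\ge0$. Condition
\eqref{mu} holds, and $\|\Pi f(r\tau)\|\asymp(1-r)^{(1-\mu+\eps)/2}$. Taking
$\mu$ close to $1$ and $\eps$ close to $0$ covers the case $\mu=1$ as well.

\head{Example 6.} Without holomorphy, the sequence in Theorem 1(a) cannot in
general be taken on the radius. Let $\HH=\C$, write $z=s+iu$, and consider
$\varphi=e^u/\sqrt s$. Its Hessian with respect to the metric $|dz|^2/s^2$, in
the coordinates $(s,u)$, is
\[
\varphi\begin{pmatrix}1/(4s^2)&1/(2s)\\ 1/(2s)&1+1/(2s^2)\end{pmatrix}.
\]
This matrix is positive definite. Hence the gradient flow
\[
\dot z=e^u\bigl(\tfrac12s^{1/2}-is^{3/2}\bigr)
\]
is a semigroup of $\rho$-nonexpansive mappings, with a smooth generator $f$. For
$s=(1+r)/(1-r)$,
\[
\frac{f(r)}{r-1}=\frac{\frac12s^{1/2}-is^{3/2}}{s+1}.
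\]
So $f(r)\to0$ and $\alpha=\beta=0$, although the imaginary part of this quotient
tends to $-\infty$.

\begin{thebibliography}{99}

\bibitem{AR} M. Abate and J. Raissy, A Julia--Wolff--Carath\'eodory theorem for
infinitesimal generators in the unit ball, \emph{Trans. Amer. Math. Soc.}
\textbf{368} (2016), 5415--5431.

\bibitem{AFGG} L. Arosio, M. Fiacchi, S. Gontard and L. Guerini, The
horofunction boundary of a Gromov hyperbolic space, arXiv:2012.09848.

\bibitem{AFGK} L. Arosio, M. Fiacchi, L. Guerini and A. Karlsson, Backward
dynamics of non-expanding maps in Gromov hyperbolic metric spaces,
arXiv:2210.17480.

\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal, Pluripotential
theory, semigroups and boundary behavior of infinitesimal generators in strongly
convex domains, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 23--53.

\bibitem{BS} F. Bracci and D. Shoikhet, Boundary behavior of infinitesimal
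generators in the unit ball, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014),
1119--1140.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive
Curvature}, Springer, Berlin, 1999.

\bibitem{ELRS} M. Elin, M. Levenshtein, S. Reich and D. Shoikhet, Some
inequalities for the horosphere function and hyperbolically nonexpansive
mappings on the Hilbert ball, \emph{J. Math. Sci. (N.Y.)} \textbf{201} (2014),
595--613.

\bibitem{ERS} M. Elin, S. Reich and D. Shoikhet, A Julia--Carath\'eodory theorem
for hyperbolically monotone mappings in the Hilbert ball, \emph{Israel J. Math.}
\textbf{164} (2008), 397--411.

\bibitem{GR} K. Goebel and S. Reich, \emph{Uniform Convexity, Hyperbolic
Geometry, and Nonexpansive Mappings}, Marcel Dekker, New York, 1984.

\bibitem{Ha} L. A. Harris, The numerical range of holomorphic functions in
Banach spaces, \emph{Amer. J. Math.} \textbf{93} (1971), 1005--1019.

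\bibitem{KN} E. Kohlberg and A. Neyman, Asymptotic behavior of nonexpansive
mappings in normed linear spaces, \emph{Israel J. Math.} \textbf{38} (1981),
269--275.

\bibitem{Mi} G. J. Minty, Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} \textbf{29} (1962), 341--346.

\bibitem{Ra} J. Raissy, The Julia--Wolff--Carath\'eodory theorem and its
generalizations, arXiv:1501.03266.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$},
Springer, New York, 1980.

\end{thebibliography}

\end{document}
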